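\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MA}{\mathsf{MA}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\bS}{\boldsymbol{\Sigma}}

\title{The consistency strength of a local variant\\ of the 12th Delfino problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

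\begin{document}
\maketitle

\begin{abstract}
Let $n\geq1$. From a weakly compact cardinal we construct a generic extension of $L$ with Martin's Axiom and $2^{\aleph_0}=\aleph_2$ in which all $\bS^1_{n+2}$ sets are Lebesgue measurable and have the Baire property, $\Sigma^1_k$-uniformization holds for all $k\geq n+2$, and the reals have a lightface $\Delta^1_{n+3}$ wellorder. Hoffelner and M\"uller obtained such a model from $M_n$, the canonical inner model with $n$ Woodin cardinals. If Martin's Axiom is dropped, an inaccessible cardinal suffices. Both hypotheses are optimal, which answers their question about the strength of this configuration.
\end{abstract}

\section{Introduction}

Regularity of the projective sets and projectively definable choice are hard to have together. Woodin's 12th Delfino problem asked whether regularity and uniformization for all projective sets imply projective determinacy. Steel showed that they do not, but the combination does have considerable large cardinal strength \cite{Woodin,HaS}. Friedman and Schindler \cite{FS} proposed a local version, modelled on the reals of $M_{n+1}$. For $n\geq1$ let $(*)_n$ be the conjunction of the following statements.
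\begin{enumerate}
\item[(a)] Every $\bS^1_{n+2}$ set is Lebesgue measurable and has the Baire property.
\item[(b)] $\Sigma^1_k$-uniformization holds for every $k\geq n+2$.
\item[(c)] The reals have a lightface $\Delta^1_{n+3}$ wellorder.
\end{enumerate}
We read (b) in the lightface sense, which implies the boldface one. The level in (c) is the least one compatible with (a).

Friedman \cite{Fr} obtained (a) and (c) for $n=1,2$ by Jensen coding. Friedman and Schindler \cite{FS} obtained (a) for all $n$ from finitely many strong cardinals, with a more complicated wellorder. Hoffelner and M\"uller \cite{HM} proved that if $M_n$ exists, then $\MA_{\omega_1}+(*)_n$ holds in a generic extension of $M_n$; see \cite{HPi} for a companion result over $M_n$. They raised the following question, whose second part they trace to \cite{FS}.

\begin{question}
What is the consistency strength of $(*)_n$? Is an inaccessible cardinal enough?
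\end{question}

We answer this for every $n$, with and without Martin's Axiom.

\begin{theorem}\label{thm:A}
Let $n\geq1$ and assume that there is a weakly compact cardinal. Then $L$ has a set-generic extension which satisfies $\MA+2^{\aleph_0}=\aleph_2+(*)_n$.
\end{theorem}

\begin{theorem}\label{thm:B}
Let $n\geq1$ and assume that there is an inaccessible cardinal. Then $L$ has a set-generic extension which satisfies $\CH+(*)_n$.
\end{theorem}

Shelah \cite{Sh} proved that if all $\bS^1_3$ sets are measurable, then $\omega_1^{L[x]}<\omega_1$ for every real $x$, so that $\omega_1$ is inaccessible in $L$. Harrington and Shelah \cite{HS} proved that if $\MA_{\omega_1}$ holds and $\omega_1^{L[x]}<\omega_1$ for every real $x$, then $\omega_1$ is weakly compact in $L$. So the hypotheses cannot be weakened.

\begin{corollary}
Over $\ZFC$, and for each $n\geq1$, the theory $\MA_{\omega_1}+(*)_n$ is equiconsistent with a weakly compact cardinal, and $(*)_n$ is equiconsistent with an inaccessible cardinal.
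\end{corollary}

In particular the strength does not grow with $n$. As $0^\#$ does not exist in our models, $\MA+(*)_n$ does not even imply analytic determinacy.

The proof builds a substitute for $M_n$ by forcing. We define sets $B_1,\dots,B_n\subseteq\omega_1$ such that $L[B_1,\dots,B_j]$ shares two features with $M_j$. Its countable initial segments are $\Sigma^1_{j+2}$-definable, and together with a real $x$ it computes the $\Sigma^1_{j+2}$ truths about $x$. For $j=n$ these features give uniformization at level $n+2$, and under $\MA$ they give (a).

There are two obstacles. First, $\omega_1$ has to be inaccessible, even weakly compact, in every $L[x]$, and yet some reals must fail to be generic over $L$ for a countable forcing. Otherwise we would have the reals of a Solovay model. This calls for a form of Jensen coding. We give a self-contained version whose products preserve weak compactness. Second, the reals which make $B_{j+1}$ definable must not disturb the levels up to $j+2$. We achieve this by \emph{masking} their coding. They can be decoded only with the help of all of $B_j$, and over $B_1,\dots,B_{j-1}$ and a long enough initial segment of $B_j$ they are ordinary small generics.

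Several ingredients are borrowed. The coding forcing is a simplified relative of Jensen's \cite{BJW} and uses almost disjoint coding \cite{JS}. Its first layer uses David's trick \cite{Da}. Products and iterations of Jensen coding which keep $\omega_1$ inaccessible to reals occur in \cite{Da,Fr,FSch}. The treatment of ccc extensions adapts Kunen's reflection argument, for which see \cite{HS}. Coding a wellorder along an iteration for $\MA$ goes back to Harrington \cite{Ha}, and coding on top of earlier codes is a theme of \cite{HM}. A different method for reaching the higher projective levels over $L$, aimed at separation and $\Pi$-uniformization, is developed in \cite{Hsep}.

Sections \ref{sec:coding} and \ref{sec:W} introduce the coding forcing and the resulting model $W$. Sections \ref{sec:K} and \ref{sec:level} define the substitute $K$ for $M_n$ and treat level $n+2$. Theorem \ref{thm:A} is proved in Section \ref{sec:MA} and Theorem \ref{thm:B} in Section \ref{sec:inacc}.

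\section{The coding forcing}\label{sec:coding}

Fix $n\geq1$. The word \emph{large} means weakly compact (that is, inaccessible and $\Pi^1_1$-indescribable) in the proof of Theorem \ref{thm:A}, and inaccessible in the proof of Theorem \ref{thm:B}. Let $\kappa$ be the least large cardinal of $L$. In this section and the next we work in $L$. Until the end of Section \ref{sec:level}, ``cardinal'' means uncountable cardinal of $L$ unless another model is named.

The \emph{block} of a cardinal $\gamma$ is $[\gamma,\gamma^+)$. It is a successor block or a limit block according to $\gamma$. The predecessor of a successor cardinal $\gamma$ is $\gamma^-$. The \emph{zones} are the classes $Z_e=\{4\cdot\alpha+e:\alpha\in\mathrm{Ord}\}$ for $e<4$. We write $\#x$ for the position of $x$ in $<_L$ and $\langle\cdot\rangle$ for G\"odel's coding of tuples of ordinals. If $\eta$ is in the block of $\lambda$, then $x_\eta$ is the $\eta$-th subset of $\lambda$, and the \emph{remainder} $r(\eta)<\lambda$ is defined by $\eta=\lambda\cdot\iota+r(\eta)$.

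\subsection{Ladders}

Let $\lambda$ be a limit cardinal. A \emph{$\lambda$-function} is a function $g$, defined on a final segment of the successor cardinals $\gamma<\lambda$, with $\gamma\leq g(\gamma)<\gamma^+$. By diagonalization, any $\lambda$ many $\lambda$-functions are eventually dominated by a single one.

If $\lambda<\kappa$, then $\lambda$ is singular or $\Pi^1_1$-describable. So there are $R\subseteq L_\lambda$ and a $\Pi^1_1$ sentence which holds in $(L_\lambda,\in,R)$ and fails in $(L_{\lambda'},\in,R\cap L_{\lambda'})$ for all limit cardinals $\lambda'<\lambda$. Let $A_\lambda\subseteq\lambda$ be the natural code of the least such pair. Then
\begin{equation}\label{eq:tag}
A_\lambda\cap\lambda'\neq A_{\lambda'}\qquad\text{for all limit cardinals }\lambda'<\lambda .
\end{equation}

\begin{definition}
Let $\omega_2\leq\eta<\kappa$ and $\lambda=|\eta|$. The \emph{ladder} $b_\eta\subseteq\lambda$ is defined as follows.
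\begin{enumerate}
\item If $\lambda=\gamma^+$, then $b_\eta=\{\gamma\cdot\#(\tau,x_\eta\cap\tau)+4\cdot\alpha:\gamma\leq\tau<\lambda,\ \alpha<\gamma\}$.
\item Suppose that $\lambda$ is a limit cardinal. Let $\beta_\eta$ be the least limit ordinal such that $L_{\beta_\eta}$ contains a surjection from $\lambda$ onto $\eta$. Let $g_\eta$ be the $<_L$-least $\lambda$-function, defined on all successor cardinals below $\lambda$, which eventually dominates all $\lambda$-functions in $L_{\beta_\eta}$. Then $b_\eta$ consists of the ordinals
\[
f_\eta(\gamma)=\gamma\cdot g_\eta(\gamma)+4\cdot\#\bigl(r(\eta),A_\lambda\cap\gamma^-,x_\eta\cap\gamma^-\bigr)+1
\]
for successor cardinals $\gamma$ with $r(\eta)<\gamma<\lambda$.
\end{enumerate}
\end{definition}

In the first case $b_\eta$ is a subset of $Z_0$ and of the block of $\gamma$. In the second case it is a subset of $Z_1$ with at most one point in each successor block.

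\begin{lemma}\label{lem:ladders}
\begin{enumerate}
\item The ladders of the block of $\gamma^+$ have pairwise bounded intersections. For each $\alpha<\gamma$, each of them contains unboundedly many ordinals with remainder $4\cdot\alpha$.
\item If $\xi\neq\xi'$ lie in limit blocks and $|\xi'|\leq|\xi|$, then $b_\xi\cap b_{\xi'}$ is bounded in $|\xi'|$. It is empty if $r(\xi)\neq r(\xi')$.
\item Every $\lambda$-function is eventually dominated by $f_\xi$ for all sufficiently large $\xi<\lambda^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only (2) needs comment. The remainder of $f_\xi(\gamma)$ determines the triple occurring in its definition. Suppose that $f_\xi(\gamma)=f_{\xi'}(\gamma)$ for unboundedly many $\gamma<|\xi'|$. Then $|\xi|=|\xi'|$ by \eqref{eq:tag}, and $x_\xi=x_{\xi'}$. So $\xi=\xi'$.
\end{proof}

\begin{definition}
Let $F$ and $m$ be sets of ordinals. We say that $F$ \emph{obeys the rule at $\eta$ with mask $m$} if
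\begin{align*}
\eta\in F&\iff b_\eta\setminus F\text{ is bounded in }|\eta| &&\text{when $\eta$ is in a limit block,}\\
\eta\in F\sd m&\iff b_\eta\cap F\text{ is unbounded in }|\eta| &&\text{when $\eta$ is in a successor block.}
\end{align*}
For $\eta<\omega_2$ the rule says $\eta\notin F$. If no mask is mentioned, it is empty.
\end{definition}

Given $m$, a set which obeys the rule from $\tau$ on is determined by its part below $\tau$.

\subsection{Test ordinals}

For $t<\kappa$ let $S_t$ be the set of all $\delta$ for which there is a limit ordinal $\zeta>\delta$ such that
\begin{itemize}
\item $\delta$ is a cardinal in $L_\zeta$ but not in $L_{\zeta+\omega}$, and
\item in $L_\zeta$ there is a largest inaccessible $\lambda$, and the largest cardinal is $\lambda^{+(t+3)}$.
\end{itemize}
As $\delta$ determines $\zeta$, the sets $S_t$ are pairwise disjoint. A model $L_\beta$ of $\ZFC^-$ computes membership in $S_t$ correctly for ordinals which are not its cardinals.

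\begin{definition}
An ordinal $\beta$ is a \emph{test ordinal} if $L_\beta$ satisfies $\ZFC^-$, has no large cardinal, and has a largest cardinal $\mu$, which is a successor cardinal there. A set $F$ \emph{passes $\beta$ for $t$} if one of the following holds.
\begin{enumerate}
\item[(P1)] $F\cap Z_2\cap[\mu,\beta)$ is unbounded in $\beta$ and has no limit point in $S_t\cap\beta$.
\item[(P2)] There are $\tau<\beta$ and $e:\tau\times\tau\to\beta$ in $L_\beta$ such that $e^{-1}[F]$ is a wellfounded relation of rank at least $\beta$.
\end{enumerate}
\end{definition}

All test ordinals are below $\kappa^+$, and $\gamma^+$ is a test ordinal for each successor cardinal $\gamma<\kappa$. Clause (P2) will excuse levels of $L$ which are wrong about cardinals.

For a test ordinal $\beta$, the model $L_\beta$ has its own blocks, ladders and rule. Let $\mu$ be the largest true cardinal below $\beta$. Then $L_\beta$ has the true ladders below $\mu$. If $\mu$ is a successor cardinal, it also has the true ladders on its own block of $\mu$.

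Let $\gamma$ be a cardinal of $L_\beta$, let $[\gamma,\delta)$ be its block in $L_\beta$, and let $a\subseteq D$ be sets of ordinals. We say that $F\subseteq\beta$ \emph{continues $(D,a)$ from $\gamma$ to $\beta$} in the following two cases.
\begin{itemize}
\item $\gamma$ is a successor cardinal of $L_\beta$, $[\gamma,\delta)\subseteq D$, the set $F$ agrees with $a$ on $[\gamma,\delta)$, and $F$ obeys the rule of $L_\beta$ on $[\delta,\beta)$.
\item $\gamma$ is a limit cardinal of $L_\beta$, the set $F$ agrees with $a$ on $D\cap[\gamma_0,\gamma)$ for some $\gamma_0<\gamma$, and $F$ obeys the rule of $L_\beta$ on $[\gamma,\beta)$.
\end{itemize}

\subsection{Columns}

A \emph{column} is an ordinal $c=\omega\cdot i+2j+e$ with $i<\kappa$, $1\leq j\leq n+1$ and $e<2$. Its \emph{layer} is $j$ and its \emph{base} is $\nu_c=\aleph_{c+1}$.

\begin{definition}\label{def:column}
A condition of $\PP_c$ is a quadruple $p=(h,a,m,u)$ with the following properties.
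\begin{enumerate}
\item $h$ is defined on the successor cardinals $\gamma\in[\nu_c,\kappa)$, and $h(\gamma)$ is a limit ordinal in $[\gamma,\gamma^+)$. The sets $a$ and $m$ are subsets of $D=\bigcup_\gamma[\gamma,h(\gamma))$.
\item The set $u$ of \emph{promises} is contained in $D\setminus(a\sd m)$ and disjoint from $\nu_c^+$. It has fewer than $\gamma$ elements in the block of $\gamma$.
\item For no $\gamma$ does $a\cap Z_2\cap[\gamma,\gamma^+)$ have a limit point in $S_c$.
\item If $c$ is in layer $1$, then $m=\emptyset$ and the following holds. Let $\beta>\nu_c$ be a test ordinal, let $\gamma\leq\kappa$ be the largest cardinal below $\beta$, and let $[\gamma,\delta)$ be the block of $\gamma$ in $L_\beta$. Call $\beta$ \emph{open} for $p$ if $\gamma$ is a successor and $h(\gamma)<\delta$, or $\gamma$ is a limit and $h\res\gamma\in L_\beta$. If $\beta$ is not open for $p$, then $p$ \emph{secures} $\beta$. This means that every $F$, in any generic extension, which continues $(D,a)$ from $\gamma$ to $\beta$ passes $\beta$ for $c$.
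\end{enumerate}
Let $\hat a$ be the union of $a$ with the set of all $\xi<\kappa$ in limit blocks for which $b_\xi\setminus a$ is bounded in $|\xi|$. We put $q\leq p$ if $h^q\geq h^p$, $a^q\cap D^p=a^p$, $m^q\cap D^p=m^p$, $u^q\supseteq u^p$, and
\[
(\hat a^q\setminus\hat a^p)\cap b_\eta=\emptyset\qquad\text{for all }\eta\in u^p .
\]
\end{definition}

The weakest condition has $h(\gamma)=\gamma$, and all test ordinals are open for it. By Lemma \ref{lem:ladders}(3), $\hat a$ is bounded in every block.

Once $\beta$ is made countable, securing $\beta$ is a $\Pi^1_1$ statement. So it is absolute between transitive models of $\ZFC^-$. If $\beta$ is not open for $p$, then every quadruple which end-extends $p$ secures $\beta$ as well. Clause (4) at a successor $\gamma$ depends only on the block of $\gamma$. At a limit $\gamma$ it is unaffected by changes which are bounded below $\gamma$.

Let $\nu$ be a successor cardinal. The \emph{lower part} of $p$ at $\nu$ consists of $p$ on the blocks below $\nu$ together with the promises in the block of $\nu$. The rest is the \emph{upper part}. We write $q\leq_\nu p$ if $q\leq p$ and the lower parts are equal. If $r\leq p$, then the lower part of $p$ and the upper part of $r$ form a condition $r'$ with $r\leq r'\leq_\nu p$.

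The next lemma meets requirements in all blocks at once.

\begin{lemma}\label{lem:step}
Let $p=(h,a,m,u)\in\PP_c$, let $\nu\geq\nu_c$ be a successor cardinal, and let $\langle y_\iota:\iota<\kappa\rangle$ be a sequence of ordinals below $\kappa$. Put $Y_\gamma=\{y_\iota:\iota<\gamma\}$ and $s(\gamma)=\sup(\gamma\cup(Y_\gamma\cap\gamma^+))$. There is $q\leq_\nu p$ such that for every cardinal $\gamma\in[\nu,\kappa)$:
\begin{enumerate}
\item[(a)] if $\gamma$ is a successor, then $a^q\cap Z_2$ meets $(s(\gamma),\gamma^+)$, and so $h^q(\gamma)>s(\gamma)$;
\item[(b)] if $\eta\in Y_\gamma\cap D^p$ is in the block of $\gamma^+$, then either $\eta\in u^q$, or $\eta\in a\sd m$ and $b_\eta\cap\hat a^q$ has an element above $s(\gamma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $\eta$ as in (b). If $\eta\notin a\sd m$, add it to $u$. Otherwise let $\iota<\gamma$ be least with $y_\iota=\eta$. By Lemma \ref{lem:ladders} there are arbitrarily large $\xi_\eta\in b_\eta$ which have remainder $4\cdot\iota$ and lie outside $b_{\eta'}$ for all $\eta'\in u$. Take one above $s(\gamma)$. If $\gamma$ is a successor, take it outside $D^p$ and add it to $a$. If $\gamma$ is a limit, take it so large that $b_{\xi_\eta}\cap D^p$ is bounded in $\gamma$, and add $b_{\xi_\eta}\setminus(D^p\cup\nu)$ to $a$.

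The ordinals $\xi_\eta$ have distinct remainders. The ladder of such an ordinal in a limit block meets the block of $\gamma'$ only if the remainder is below $\gamma'$. So the block of $\gamma'$ receives at most $\gamma'$ new points. Suppose that $\xi$ is in a limit block and is not one of the $\xi_\eta$. By Lemma \ref{lem:ladders}(2), $b_\xi$ meets at most one of the added ladders, and meets it in a bounded subset of $|\xi|$. So the only new elements of $\hat a$ in limit blocks are the $\xi_\eta$, and the promises of $p$ are kept.

For each successor $\gamma\geq\nu$ add one point of $Z_2$ above $h(\gamma)$ and $s(\gamma)$. Raise $h(\gamma)$ to a limit ordinal $h'(\gamma)\geq h(\gamma)+\gamma$ above all new points of the block. Below $\nu$ let $h'=h$. This finishes the proof unless $c$ is in layer $1$.

In layer $1$, list the Skolem hull of $\kappa\cup\{h'\}$ in $L_{\kappa^+}$ as $\langle v_\iota:\iota<\kappa\rangle$, in such a way that for each cardinal $\gamma\leq\kappa$ the first $\gamma$ entries list the hull of $\gamma\cup\{h'\}$. Let $w=\{(\iota,\iota'):v_\iota\in v_{\iota'}\}$. For each successor $\gamma\geq\nu$ and each $(\iota,\iota')\in w\cap\gamma^2$, add the ordinal
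\[
e_\gamma(\iota,\iota')=h(\gamma)+4\cdot\langle\iota,\iota'\rangle+3
\]
to $a$. These points lie in $Z_3$ and affect nothing done so far. Call the result $q$.

Let $\beta$ be open for $p$ but not for $q$, and let $\gamma\geq\nu$ be the largest cardinal below $\beta$. The hull of $\gamma\cup\{h'\}$ collapses to some $L_\rho$. If $\gamma$ is a successor, then $h'(\gamma)<(\gamma^+)^{L_\rho}$, and if $\gamma$ is a limit, then $h'\res\gamma\in L_\rho$. Hence $\beta<\rho$, and $w\cap\gamma^2$ has rank $\rho$. Let $F$ continue $q$ from $\gamma$ to $\beta$. If $\gamma$ is a successor, then $e_\gamma\in L_\beta$ witnesses (P2). If $\gamma$ is a limit, let $\gamma_0$ be as in the definition of continuation. Put $e(\iota,\iota')=e_{\gamma'}(\iota,\iota')$, where $\gamma'$ is the least successor cardinal above $\iota,\iota',\gamma_0,\nu$. Then $e\in L_\beta$ because $h\res\gamma\in L_\beta$, and $e$ witnesses (P2).
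\end{proof}

For a directed set $\mathcal G\subseteq\PP_c$, not necessarily in $L$, let $D^{\mathcal G}$, $a^{\mathcal G}$, $m^{\mathcal G}$ and $F^{\mathcal G}$ be the unions of the sets $D^p$, $a^p$, $m^p$ and $\hat a^p$ for $p\in\mathcal G$. For a cardinal $\gamma\in[\nu_c,\kappa]$ we call $\mathcal G$ \emph{complete from $\gamma$} if the following hold.
\begin{enumerate}
\item[(C1)] For each successor $\mu\in[\gamma,\kappa)$, the set $a^{\mathcal G}\cap Z_2$ is unbounded in $\mu^+$.
\item[(C2)] For each limit $\mu\in[\gamma,\kappa]$ and each $\beta<\mu^+$, some $h^p$ with $p\in\mathcal G$ eventually dominates, below $\mu$, all $\mu$-functions in $L_\beta$.
\item[(C3)] For each $\eta\in[\gamma^+,\kappa)$ in a successor block, either $\eta\in u^p$ for some $p\in\mathcal G$, or $\eta\in a^{\mathcal G}\sd m^{\mathcal G}$ and $b_\eta\cap F^{\mathcal G}$ is unbounded in $|\eta|$.
\end{enumerate}
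By Lemma \ref{lem:step}, a generic filter is complete from $\nu_c$.

\begin{lemma}\label{lem:complete}
Let $\mathcal G$ be complete from $\gamma$.
\begin{enumerate}
\item $F^{\mathcal G}$ obeys the rule with mask $m^{\mathcal G}$ on $[\gamma^+,\kappa)$, and also on the block of $\gamma$ if $\gamma<\kappa$ is a limit. It satisfies \textup{(P1)} for $c$ at $\mu^+$ for every successor $\mu\in[\gamma,\kappa)$.
\item If $c$ is in layer $1$ and $\beta>\gamma$ is a test ordinal, then every $F$ which continues $(D^{\mathcal G},a^{\mathcal G})$ from $\gamma$ to $\beta$ passes $\beta$ for $c$.
\end{enumerate}
The same holds if $L$ is replaced by a level $L_{\bar\theta}$ which embeds elementarily into $L_\theta$ for a regular $\theta>\kappa^{++}$, with all notions computed in $L_{\bar\theta}$.
\end{lemma}

\begin{proof}
(1) If $\eta$ is in a limit block, then by (C2) some $D^p$ contains a final segment of $b_\eta$. So both sides of the rule are equivalent to $\eta\in\hat a^p$. If $\eta\in u^p$, then $b_\eta\cap F^{\mathcal G}\subseteq\hat a^p$ is bounded and $\eta\notin a^{\mathcal G}\sd m^{\mathcal G}$. The remaining case is (C3). Finally (P1) follows from (C1) and clause (3) of Definition \ref{def:column}.

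(2) Let $\mu\geq\gamma$ be the largest cardinal below $\beta$. We use (1) and the agreement of the ladders of $L_\beta$ with the true ones. By induction on the ordinals, $F$ agrees with $F^{\mathcal G}$ on $[\gamma,\mu)$. If $\mu$ is a successor, it also agrees with $F^{\mathcal G}$ on the block of $\mu$ in $L_\beta$. If $\beta=\mu^+$, then $\mu$ is a successor and (P1) holds by (1). Otherwise (C1) or (C2) gives $p\in\mathcal G$ for which $\beta$ is not open. Then $F$ continues $p$ from $\mu$ to $\beta$, and $p$ secures $\beta$.

The proof applies to $L_{\bar\theta}$ because securing is absolute.
\end{proof}

\section{Definition of $W$}\label{sec:W}

Let $\PP$ be the product of all $\PP_c$ with full support. Lower parts and $\leq_\nu$ are defined column by column. Let $\Gamma$ be $\PP$-generic and $W=L[\Gamma]$. We write $a_c$, $m_c$ and $F_c$ for the sets added in column $c$.

For a column $c$, let $\PP^{-c}$ be defined like $\PP$, except that in column $c$ we require $a=u=\emptyset$ and drop the securing requirement. Forgetting $a$ and $u$ in column $c$ is a projection from $\PP$ to $\PP^{-c}$. In layer $1$ this follows from Lemma \ref{lem:step}. In the other layers $h$ and $m$ can be extended freely. Let $W^{-c}\subseteq W$ be the extension given by this projection. It contains $m_c$ and the generics of all other columns.

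\subsection{Descending sequences}

\begin{lemma}\label{lem:run}
Let $\RR=\PP$ and $t=0$, or let $\RR=\PP^{-c_0}$ and $t\in\{0,c_0\}$. Let $\nu\in(t,\kappa)$ be a successor cardinal, and for $\alpha<\kappa$ let $\nu(\alpha)$ be the least successor cardinal which is at least $\nu$ and above $\alpha$. Let $p\in\RR$, and let $\Phi:\kappa\times\RR\to\RR$ satisfy $\Phi(\alpha,r)\leq_{\nu(\alpha)}r$.

Then there is a sequence $\langle p_\alpha:\alpha\leq\kappa\rangle$ with $p_0=p$, such that $p_{\alpha+1}\leq_{\nu(\alpha)}\Phi(\alpha,p_\alpha)$ and $p_\rho\leq_{\nu(\alpha)}p_\alpha$ for $\alpha<\rho$. At limit stages we take unions. In every column with base at most $\nu$ we have $h^{p_\omega}(\nu)\in S_t$.
\end{lemma}

\begin{proof}
Put $\theta=\kappa^{+(t+3)}$, $z=(\theta,\RR,\Phi,p,\nu)$ and $\zeta_\alpha=\theta+\omega\cdot(1+\alpha)$. For a cardinal $\gamma\leq\kappa$ let $X^\alpha_\gamma$ be the hull of $\gamma\cup\{z\}$ under the canonical $\Sigma_1$ Skolem function of $L_{\zeta_\alpha}$. These hulls increase continuously in $\alpha$ and in $\gamma$. If $\gamma$ is a successor, then $\gamma\in X^\alpha_\gamma$ and $\delta^\alpha_\gamma=X^\alpha_\gamma\cap\gamma^+$ is an ordinal. Listing the values of the Skolem function gives a sequence $\vec y^{\,\alpha}$ whose first $\gamma$ entries enumerate $X^\alpha_\gamma\cap\kappa$, for every $\gamma$.

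Let $p_{\alpha+1}$ be the $<_L$-least condition which is related to $\Phi(\alpha,p_\alpha)$ as in Lemma \ref{lem:step} in every column $c$, for the sequence $\vec y^{\,\alpha}$ and the cardinal $\max(\nu(\alpha),\nu_c)$. In the column $c_0$ of $\PP^{-c_0}$ we only raise $h$. The sequence $\langle\vec y^{\,\alpha'}:\alpha'\leq\alpha\rangle$ is definable over $L_{\zeta_\alpha}$ from $z$ and $\alpha$. Hence $p_\alpha,p_{\alpha+1}\in X^{\alpha+1}_\gamma$ whenever $\alpha<\gamma$. In column $c$ we therefore have
\begin{equation}\label{eq:heights}
\delta^\alpha_\gamma<h^{p_{\alpha+1}}(\gamma)<\delta^{\alpha+1}_\gamma\qquad\text{for all successors }\gamma\geq\nu(\alpha),\nu_c .
\end{equation}

Let $\rho\leq\kappa$ be a limit ordinal and let $q$ be the union of the $p_\alpha$ for $\alpha<\rho$. We show in a fixed column $c$ that $q$ is a condition and that $\hat a^q=\bigcup_{\alpha<\rho}\hat a^{p_\alpha}$. It then follows that $q$ is a lower bound.

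The block of a successor $\gamma$ changes only at steps $\alpha<\gamma$, and the promises in it change only at steps $\alpha<\gamma^-$. So clauses (1) and (2) of Definition \ref{def:column} hold, and
\begin{equation}\label{eq:limit}
h^q(\gamma)=\delta_\gamma^{\min(\rho,\gamma)}\qquad\text{for all successors }\gamma\geq\nu,\nu_c .
\end{equation}
If $\gamma<\max(\rho,\nu,\nu_c)$, then $q$ agrees with some $p_\alpha$ on all blocks up to that of $\gamma$, and there is nothing to check at $\gamma$. So fix a cardinal $\gamma\leq\kappa$ with $\gamma\geq\rho,\nu,\nu_c$. Let $\sigma:L_{\bar\zeta}\to X^\rho_\gamma$ be the inverse of the transitive collapse. We denote preimages under $\sigma$ by bars, and put $\delta=(\gamma^+)^{L_{\bar\zeta}}$.

\emph{The case of a successor $\gamma$.} Here $h^q(\gamma)=\delta$, and $\delta$ is the only possible new limit point in clause (3). A surjection from $\gamma$ onto $\delta$ is definable over $L_{\bar\zeta}$. The largest inaccessible of $L_{\bar\zeta}$ is $\bar\kappa$, and its largest cardinal is $\bar\theta$, which it computes as $\bar\kappa^{+(t+3)}$. So $\delta\in S_t$. This gives the last assertion of the lemma. It also gives clause (3), since either $t\neq c$ or $a^q=\emptyset$.

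\emph{The case of a limit $\gamma$.} By \eqref{eq:limit}, $h^q\res\gamma$ is definable over $L_{\bar\zeta}$ from parameters. Suppose that $\gamma<\kappa$, and let $\xi$ be in the block of $\gamma$. If $\xi\geq\delta$, then $\beta_\xi>\bar\zeta$. So $f_\xi$ eventually dominates $h^q$, and $\xi\notin\hat a^q$.

If $\xi<\delta$, then $g_\xi\in L_\delta$. The function $\sigma(g_\xi)$ extends $g_\xi$, and it belongs to $X^\alpha_{\gamma'}$ for some $\alpha<\rho$ and all large $\gamma'<\gamma$. So $f_\xi(\gamma')<\delta^\alpha_{\gamma'}$ for all large successors $\gamma'<\gamma$. By \eqref{eq:heights}, a final segment of $b_\xi$ lies in $D^{p_{\alpha+1}}$. Hence $\xi\in\hat a^q$ if and only if $\xi\in\hat a^{p_{\alpha+1}}$.

\emph{Clause \textup{(4)}.} Let $c$ be in layer $1$, and not the column $c_0$. Let $\beta$ be a test ordinal which is not open for $q$ and for which $\gamma$ is the largest cardinal below $\beta$. The two cases above show that $\beta\leq\bar\zeta$. Since $L_\beta$ has no large cardinal, $\beta<\bar\theta$.

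We claim that the column $c$ of $\mathcal G=\{\bar p_\alpha:\alpha<\rho\}$ is complete from $\gamma$ over $L_{\bar\theta}$. The $\sigma$-image of any element of $L_{\bar\theta}$ belongs to $X^\alpha_\gamma$ for all large $\alpha<\rho$, and hence to $X^\alpha_{\gamma'}$ for all $\gamma'\geq\gamma$. So (C1) and (C3) follow from (a) and (b) of Lemma \ref{lem:step} and the elementarity of $\sigma$. For (C2), let $\mu$ and $\beta'$ be given in $L_{\bar\theta}$, and take $\alpha$ such that $X^\alpha_\gamma$ contains a surjection from $\sigma(\mu)$ onto $L_{\sigma(\beta')}$. Every $\sigma(\mu)$-function in $L_{\sigma(\beta')}$ belongs to $X^\alpha_{\gamma'}$ for all large $\gamma'<\sigma(\mu)$. By \eqref{eq:heights} it is eventually dominated by $h^{p_{\alpha+1}}$. By elementarity $\bar p_{\alpha+1}$ is as required, and the claim is proved.

The conditions $\bar p_\alpha$ and $p_\alpha$ have the same $h$ and $a$ on the successor blocks up to and including that of $\gamma$. So a set which continues $q$ from $\gamma$ to $\beta$ also continues $(D^{\mathcal G},a^{\mathcal G})$. It passes $\beta$ by Lemma \ref{lem:complete}.
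\end{proof}

We say that $q$ \emph{reduces} a dense open set $\mathcal D$ \emph{to $\nu$} if some $E\subseteq\mathcal D$ of size at most $\nu$ is predense below $q$ and consists of extensions of $q$ with the same upper part at $\nu$ as $q$. Then every $q'\leq_\nu q$ reduces $\mathcal D$ to $\nu$ as well, with the same lower parts.

\begin{lemma}\label{lem:reduce}
Let $p$ be a condition of $\PP$ or of $\PP^{-c}$.
\begin{enumerate}
\item Given a successor cardinal $\nu<\kappa$ and $\nu$ many dense open sets, some $q\leq_\nu p$ reduces all of them to $\nu$.
\item Given a limit cardinal $\lambda\leq\kappa$ and $\lambda$ many dense open sets, some $q\leq p$ reduces each of them to a successor cardinal below $\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The \emph{stem} of a condition is its restriction to the blocks below $\nu$. Fewer than $\nu$ columns have their base below $\nu$, so every stem belongs to $L_\nu$. List in type $\nu$ all pairs $(\mathcal D,s)$ of a given dense set and a stem. We apply Lemma \ref{lem:run} with $t=0$. At the step for $(\mathcal D,s)$, if the current condition has an extension $r\in\mathcal D$ with stem $s$, choose one. Record its lower part and let $\Phi$ pass to its upper part. Let $q=p_\nu$.

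The lower parts recorded for $\mathcal D$, joined with the upper part of $q$, form a set $E\subseteq\mathcal D$. If $r'\leq q$ is in $\mathcal D$, then some $e\in E$ has the same stem as $r'$. Adding the promises of $e$ to $r'$ gives a common extension. So $E$ is predense below $q$.

(2) Apply Lemma \ref{lem:run} with $\nu=\omega_1$. At step $\alpha<\lambda$ use (1) to reduce the $\alpha$-th set to $\nu(\alpha)$.
\end{proof}

\subsection{Properties of $W$}

\begin{proposition}\label{prop:W}
\begin{enumerate}
\item $W$ contains no new $\omega$-sequences of ordinals. For each cardinal $\lambda<\kappa$, every set of ordinals of size $\lambda$ in $W$ is covered by a constructible set of size $\lambda$. The cardinal $\kappa$ is inaccessible in $W$.
\item For every column $c$ and successor cardinal $\nu\in[\nu_c,\kappa)$, in $W^{-c}$ the ordinal $\nu^+$ is regular and $S_c\cap\nu^+$ is stationary.
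\item If $\kappa$ is weakly compact in $L$, then it is weakly compact in $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Lower parts at $\omega_1$ are trivial, which gives the first assertion. Covering is immediate from Lemma \ref{lem:reduce}, and it shows that $\kappa$ and all $\nu^+<\kappa$ remain regular. For a successor $\nu$, every subset of $\nu$ in $W$ is determined by $\Gamma$ and a constructible $\nu$-sequence of sets of lower parts at $\nu$. There are fewer than $\kappa$ such sequences.

(2) Let $p\in\PP^{-c}$ force that $\dot C$ is a club in $\nu^+$. By Lemma \ref{lem:reduce}(1), every $r\leq p$ has an extension $r'\leq_\nu r$ which forces that $\dot C$ meets $[h^r(\nu),h^{r'}(\nu))$, where the heights are those of column $c$. Apply Lemma \ref{lem:run} with $\Phi(\alpha,r)=r'$ for $\alpha<\omega$ and with $t=c$. Then $p_\omega$ forces $h^{p_\omega}(\nu)\in\dot C\cap S_c$.

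(3) We verify the tree property. Call $s\leq p$ a \emph{bounded extension} of $p$ if it differs from $p$ only on boundedly many blocks. For $s\leq p$ and a successor $\nu$, let $s|_\nu p$ agree with $s$ on the blocks up to that of $\nu$, and with $p$ on the later ones. Then $s\leq s|_\nu p\leq p$.

Suppose that $e\leq p$ differs from $p$ only on the blocks up to that of $\nu$. Then $s$ is compatible with $e$ if and only if $s|_{\nu^+}p$ is. Indeed, if $s'\leq s|_{\nu^+}p$ and $s'\leq e$, then using $s'$ up to the block of $\nu$ and $s$ afterwards gives a common extension of $s$ and $e$. It follows that predensity below $p$ of a set of such conditions $e$ can be tested within the bounded extensions of $p$.

Now let $p$ force that $\dot T$ is a $\kappa$-tree with underlying set $\kappa$. By Lemma \ref{lem:reduce}(2), take $q\leq p$ which reduces the dense sets deciding the order between two nodes, the level of a node, and a bound for a level. In particular, for each level there is a bound below $\kappa$ which is forced by $q$.

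Let $M$ be the transitive collapse of an elementary submodel of $L_{\kappa^{+3}}$ of size $\kappa$ which is closed under sequences of length less than $\kappa$ and contains $q$, $\dot T$ and all ordinals up to $\kappa$. Let $\pi:M\to N$ be elementary with critical point $\kappa$ and $N$ transitive. We suppress the collapse in the notation. In $N$, let $\dot d(\alpha)$ name the predecessor on level $\alpha$ of the least node on level $\kappa$ of $\pi(\dot T)$. By Lemma \ref{lem:reduce}(2) in $N$, some $r\leq\pi(q)$ reduces the set deciding $\dot d(\alpha)$ to a cardinal below $\kappa$, for every $\alpha<\kappa$. The decided values are below $\kappa$.

Let $r_0$ be the restriction of $r$ to the blocks below $\kappa$. Then $r_0\in\PP$ and $r_0\leq q$. Only clause (4) at $\gamma=\kappa$ needs an argument. If such a test ordinal $\beta$ is not open for $r_0$, then $h\res\kappa\in N\setminus L_\beta$. So $\beta<(\kappa^+)^N$, and $r$ secures $\beta$ in $N$. Securing is absolute.

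For a bounded extension $s$ of $r_0$, let $s^*\in\pi(\PP)$ be the same modification of $r$. Suppose that $r_0\in\Gamma$. By the remark on predensity, for each $\alpha<\kappa$ there are a bounded extension $s_\alpha\in\Gamma$ of $r_0$ and $d_\alpha<\kappa$ such that $s_\alpha^*$ forces $\dot d(\alpha)=d_\alpha$.

Let $\alpha<\alpha'$. Finitely many bounded extensions $e\in\Gamma$ of $q$ decide the levels of $d_\alpha,d_{\alpha'}$ and their order in $\dot T$. The conditions $\pi(e)$ decide the same facts about $\pi(\dot T)$. Some bounded extension $s$ of $r_0$ lies below $s_\alpha$, $s_{\alpha'}$ and these $e$. Then $s^*$ lies below $s^*_\alpha$, $s^*_{\alpha'}$ and the $\pi(e)$. Hence $d_\alpha$ and $d_{\alpha'}$ are comparable nodes on the levels $\alpha$ and $\alpha'$. So $r_0$ forces that $\dot T$ has a cofinal branch.
\end{proof}

The next lemma is the reason for the masks. Let $W_{\leq j}$ be the extension of $L$ by the columns in the layers up to $j$.

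\begin{lemma}\label{lem:mask}
Let $1\leq j\leq n$ and let $\nu<\kappa$ be a successor cardinal. There is $T\in W$, generic over $W_{\leq j}$ for a constructible poset of size less than $\kappa$, such that $L[T]$ contains the family of all $a_c\cap\nu$ and $m_c\cap\nu$ for $c$ in the layers above $j$.
\end{lemma}

\begin{proof}
Consider the product of the columns in the layers above $j$. Given a condition $p$, discard all blocks after that of $\nu$. On the block of $\nu$ replace $(a,m)$ by $(\emptyset,a\sd m)$. The resulting objects, ordered as in Definition \ref{def:column}, form a poset of size less than $\kappa$, and the map preserves the order.

It is a projection. Suppose that $s$ extends the image of $p$. Let $q$ agree with $s$ below $\nu$ and with $p$ after the block of $\nu$. On the block of $\nu$ let $q$ be $(h^s,a^p,m^s\sd a^p,u^s)$. No new point of $a$ appears in this block, so all promises of $p$ are kept. Thus $q\leq p$, and $q$ is mapped to $s$.
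\end{proof}

\section{Definition of $K$ and tameness}\label{sec:K}

Let $G$ be $\Col(\omega,{<}\kappa)$-generic over $W$. We code it as a subset of $\kappa$, so that $G\cap\lambda$ codes the generic for $\Col(\omega,{<}\lambda)$ for each cardinal $\lambda$. Put $P_n=G$ and $P_j=\emptyset$ for $j<n$. The set $P_{n+1}$, and with it $B_{n+1}$, will be used only in Section \ref{sec:inacc}.

\begin{definition}\label{def:B}
The set $B_j\subseteq\kappa$ consists of the ordinals
\begin{itemize}
\item $\langle0,c,\eta\rangle$, where $c$ is in layer $j+1$ and $\eta\in m_c$;
\item $\langle1,c,\eta\rangle$, where $c$ is an active column in layer $j$ and $\eta\in a_c\cap\nu_c^+$;
\item $\langle2,0,\eta\rangle$, where $\eta\in P_j$.
\end{itemize}
Here the column $\omega\cdot i+2j+e$ is \emph{active} if the characteristic function of $B_j$ has the value $e$ at $i$.
\end{definition}

This is a legitimate recursion, since $\langle1,c,\eta\rangle\geq\eta>c>i$ in the second clause. It never consults $a_c$ for an inactive $c$. For a cardinal $\lambda$, the set $B_j\cap\lambda$ depends only on the data below $\lambda$.

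Let $B=\{\langle j,\iota\rangle:1\leq j\leq n,\ \iota\in B_j\}$. For $j\leq n$ and limit cardinals $\lambda<\kappa$ put
\[
K=L[B],\qquad C_j=L[B_1,\dots,B_j],\qquad N_{j,\lambda}=L[B_1,\dots,B_{j-1},B_j\cap\lambda].
\]
Since $G\in K\subseteq W[G]$, we have $\omega_1^K=\kappa$. As $K$ is constructible from a subset of its $\omega_1$, it satisfies $\mathsf{GCH}$. On the other hand $N_{j,\lambda}\subseteq W[G\cap\lambda]$, so $\kappa$ is inaccessible in $N_{j,\lambda}$.

A \emph{small extension} is a generic extension by a poset of size less than $\kappa$. A set of ordinals $x$ is \emph{small over} $N$ if $N[x]$ is a small extension of $N$. Let $\kappa$ be inaccessible in $N$. We use the standard facts that a $\ZFC$ model between $N$ and a small extension of $N$ splits it into two small extensions, and that every small extension is contained in an extension by some $\Col(\omega,\mu)$ with $\mu<\kappa$.

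\begin{lemma}\label{lem:small}
Let $1\leq j\leq n$ and let $\lambda<\kappa$ be a limit cardinal. Then $N_{j,\lambda}$ has a small extension inside $W[G\cap\lambda]$ which contains $B\cap\lambda$ and the family of all $a_c\cap\lambda$ for $c$ in layer $n+1$.
\end{lemma}

\begin{proof}
Take $T$ from Lemma \ref{lem:mask} for $\nu=\lambda^+$, and put $T'=T\times(G\cap\lambda)$. Let $y$ be the part of $B_j\cap\lambda$ given by the first and third clauses of Definition \ref{def:B}. Then $y\in L[T']$ and
\[
L[y]\subseteq N_{j,\lambda}\subseteq W_{\leq j}[y].
\]
Factor the forcing for $T'$ in $L$ through the complete subalgebra generated by a name for $y$. This shows that $T'$ is generic over $W_{\leq j}[y]$ for a small poset in $L[y]$. So it is generic over $N_{j,\lambda}$. Finally $B_{j+1}\cap\lambda,\dots,B_n\cap\lambda\in L[T']$.
\end{proof}

\begin{definition}
A generic extension $V^*\supseteq K$ of $L$ is \emph{tame} if $\omega_1^{V^*}=\kappa$ and for every real $x\in V^*$ there are arbitrarily large limit cardinals $\lambda<\kappa$ such that $x$ is small over each of $N_{1,\lambda},\dots,N_{n,\lambda}$.
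\end{definition}

\begin{proposition}\label{prop:ccc}
Suppose that $\kappa$ is weakly compact in $L$. Then every extension of $K$ by a ccc poset of size at most $\aleph_1$ is tame.
\end{proposition}

\begin{proof}
Write $K_\lambda=L[B\cap\lambda]$. We first show that for a limit cardinal $\lambda<\kappa$,
\begin{equation}\label{eq:subsets}
\text{every subset of $\lambda$ in $N_{n,\lambda}$ belongs to $K_\lambda$.}
\end{equation}
Let $X\in L$ be a subset of $\kappa$ of size $\lambda$, and let $j<n$. We claim that $B_j\cap X\in K_\lambda$. Enlarge $X$ so that it is closed under decoding of tuples and under the map $\omega\cdot i+k\mapsto i$. By density, one condition in $\Gamma$ decides $a_c\cap X\setminus\lambda$ and $m_c\cap X\setminus\lambda$ for all $c$. The recursion of Definition \ref{def:B} on $X\setminus\lambda$ uses only this constructible information and $B_j\cap\lambda$. This proves the claim.

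Now let $Y\subseteq\lambda$ belong to a level $L_\theta[B_1,\dots,B_{n-1},B_n\cap\lambda]$, with $\theta$ large and regular. The Skolem functions of this structure lie in $W[G\cap\lambda]$. So they are covered by functions in $W$ whose values are sets of size at most $\lambda$. By Proposition \ref{prop:W}(1), closing off in $\omega$ steps gives an elementary submodel of size $\lambda$ which contains $\lambda\cup\{Y\}$ and whose set of ordinals is constructible. By the claim and condensation, its transitive collapse is contained in $K_\lambda$. The collapse contains $Y$, which proves \eqref{eq:subsets}.

Let $Q\in K$ be ccc, without loss of generality with underlying set $\kappa$. By condensation there is a club of $\lambda<\kappa$ such that $Q\cap\lambda\in K_\lambda$ and
\begin{equation}\label{eq:elem}
(L_\lambda[B],\in,B\cap\lambda,Q\cap\lambda)\prec(L_\kappa[B],\in,B,Q).
\end{equation}
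Since the L\'evy collapse has the $\kappa$-cc, this club contains a club from $W$.

In $W[G]$, the statement that no $L_\eta[B]$ with $\eta<\kappa^+$ contains an unbounded antichain of $Q$ is $\Pi^1_1$ over $(\HC,\in,B,Q)$. Some condition in $G$ forces it. By the $\kappa$-cc, this is a $\Pi^1_1$ statement over $V_\kappa^W$ about nice names for $B$ and $Q$. By Proposition \ref{prop:W}(3) it reflects to stationarily many inaccessibles $\lambda$ of $W$. On a club of $\lambda$ the restricted names evaluate to $B\cap\lambda$ and $Q\cap\lambda$. So there are arbitrarily large such $\lambda$ for which $Q\cap\lambda\in K_\lambda$, \eqref{eq:elem} holds, and $K_\lambda$ contains no unbounded antichain of $Q\cap\lambda$.

Fix such a $\lambda$. A maximal antichain of $Q\cap\lambda$ in $N_{n,\lambda}$ belongs to $K_\lambda$ by \eqref{eq:subsets}. So it is bounded, and it belongs to $L_\lambda[B]$ because $\lambda$ is regular in $K_\lambda$. By \eqref{eq:elem} it is maximal in $Q$. Thus, if $H$ is $Q$-generic over $K$, then $H\cap\lambda$ is $(Q\cap\lambda)$-generic over $N_{n,\lambda}$.

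A real $x\in K[H]$ has a countable name, so $x\in K_\lambda[H\cap\lambda]$ if $\lambda$ is large enough. For $j\leq n$, the model $N_{j,\lambda}[B\cap\lambda]$ lies between $K_\lambda$ and $N_{n,\lambda}$. Hence $x$ is small over it. By Lemma \ref{lem:small} it is a small extension of $N_{j,\lambda}$.
\end{proof}

\section{Uniformization and regularity at level $n+2$}\label{sec:level}

Throughout this section $V^*$ is tame. Recall that for $k\geq1$, the $\Sigma_k$ relations over $\HC$ are those which are $\Sigma^1_{k+1}$ in the codes, and that they are closed under bounded quantification.

\begin{lemma}\label{lem:define}
In $V^*$, for $1\leq j\leq n$, the relation ``$b=B_j\cap\alpha$'' is $\Sigma_{j+1}$ over $\HC$ without parameters.
\end{lemma}

\begin{proof}
For a column $c$ in layer $j$ let $\Theta_j(c)$ be the following statement.
\begin{quote}
There are $\tau\in(c,\kappa)$ and $x\subseteq\tau$ such that the following holds for every test ordinal $\beta\in(\tau,\kappa)$, where for $j\geq2$ only cardinals $\beta$ of $L$ are considered. The set $F\subseteq\beta$ with $F\cap\tau=x$ which obeys the rule of $L_\beta$ with mask $m_c$ on $[\tau,\beta)$ passes $\beta$ for $c$.
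\end{quote}
We claim that $\Theta_j(c)$ holds if and only if $c$ is active. If $c$ is active, then $x=a_c\cap\nu_c^+$ belongs to $K$. It is a witness, with $\tau=\nu_c^+$, by Lemma \ref{lem:complete}.

Suppose that $c$ is inactive and that $\tau,x$ are witnesses. By tameness $x$ is small over some $N=N_{j,\lambda}$. We have $m_c\in N\subseteq W^{-c}[G\cap\lambda]$. By Proposition \ref{prop:W}(2), for all large successor cardinals $\nu<\kappa$, in $N[x]$ the ordinal $\beta=\nu^+$ is regular and $S_c\cap\beta$ is stationary. The corresponding set $F$ belongs to $N[x]$. So it satisfies neither (P1) nor (P2), a contradiction.

Now we compute the complexity by induction on $j$. Passing $\beta$ is a $\Delta_1$ property. For $j=1$ the mask is empty, so $\Theta_1$ is $\Sigma_2$. For $j\geq2$, being a cardinal of $L$ is $\Pi_1$, and $m_c\cap\beta$ is read off from $B_{j-1}\cap\beta$, which has a $\Sigma_j$ definition. So the condition on $\tau$ and $x$ is $\Pi_j$, and $\Theta_j$ is $\Sigma_{j+1}$. Finally, a set $b\subseteq\alpha$ equals $B_j\cap\alpha$ if and only if $\Theta_j(\omega\cdot i+2j+b(i))$ holds for all $i<\alpha$.
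\end{proof}

\begin{lemma}\label{lem:truth}
Let $0\leq j\leq n$. For every $\Sigma^1_{j+2}$ formula $\varphi$ there is a formula $\varphi^*$, with parameters $\kappa,B_1,\dots,B_j$, such that for all reals $x\in V^*$,
\[
V^*\models\varphi(x)\iff C_j[x]\models\varphi^*(x).
\]
If $j\geq1$ and $\varphi(x)$ holds, then its leading existential quantifier has a witness in $K[x]$.
\end{lemma}

\begin{proof}
For $j=0$ this is Shoenfield's theorem. Let $j\geq1$ and $\varphi(x)\equiv\exists y\,\neg\psi(x,y)$, where $\psi$ is $\Sigma^1_{j+1}$. Let $\varphi^*(x)$ say that there are a limit cardinal $\lambda<\kappa$ and $\mu<\kappa$ such that, over $N_{j,\lambda}[x]$, the poset $\Col(\omega,\mu)$ forces
\begin{equation}\label{eq:witness}
\text{there is a real $y$ with }C_{j-1}[x,y]\models\neg\psi^*(x,y).
\end{equation}

Suppose that $y$ witnesses $\varphi(x)$ in $V^*$. The pair $(x,y)$ is small over some $N_{j,\lambda}$, so $y$ lies in an extension of $N_{j,\lambda}[x]$ by some $\Col(\omega,\mu)$. By the induction hypothesis, \eqref{eq:witness} holds in that extension. By homogeneity it is forced.

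Conversely, let $\lambda,\mu$ witness $\varphi^*(x)$. As $x$ is small over $N_{j,\lambda'}$ for some $\lambda'\geq\lambda$, the cardinal $\kappa$ is inaccessible in $N_{j,\lambda}[x]$. All ordinals below $\kappa$ are countable in $K$. So $K[x]$ contains a $\Col(\omega,\mu)$-generic over $N_{j,\lambda}[x]$, and hence a real $y$ as in \eqref{eq:witness}. By the induction hypothesis $V^*\models\neg\psi(x,y)$.
\end{proof}

\begin{proposition}\label{prop:level}
$\Sigma^1_{n+2}$-uniformization holds in $V^*$. Suppose moreover that for every real $a\in V^*$, almost all reals are random over $K[a]$ and comeagerly many are Cohen over $K[a]$. Then every $\bS^1_{n+2}$ set in $V^*$ is Lebesgue measurable and has the Baire property.
\end{proposition}

\begin{proof}
It suffices to uniformize a $\Pi^1_{n+1}$ relation $\psi(x,y)$ by a $\Sigma^1_{n+2}$ relation. By Lemma \ref{lem:truth}, every nonempty section $\psi(x,\cdot)$ meets $L[B,x]$. Choose its least element in the canonical wellorder of $L[B,x]$. A real $y$ is the chosen one if and only if $\psi(x,y)$ holds and there are a limit $\alpha<\omega_1$ and $b=B\cap\alpha$ such that $y\in L_\alpha[b,x]$ and $\neg\psi(x,y')$ holds for all earlier reals $y'$ of $L_\alpha[b,x]$. This is $\Sigma^1_{n+2}$ by Lemma \ref{lem:define}.

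The second assertion is Solovay's argument \cite{So}. By Lemma \ref{lem:truth}, a $\Sigma^1_{n+2}(a)$ set has the form $\{x:K[a][x]\models\varphi^*(a,x)\}$. On the reals which are random over $K[a]$, it agrees with a Borel set representing the Boolean value of $\varphi^*(a,\dot x)$ in the measure algebra of $K[a]$. The same applies to Cohen reals.
\end{proof}

\section{Forcing $\MA$, the wellorder and the higher uniformization}\label{sec:MA}

In this section $\kappa$ is weakly compact in $L$. We force over $K$, and cardinals are now those of $K$. The iteration will produce a function $f:\omega_2\to2$ with definable initial segments in which every real occurs.

\subsection{Definition of the iteration}

Work in $K$. A \emph{color} is a pair $(\alpha,E)$ with $\alpha<\omega_1$ and $E$ a finite set of subsets of $\alpha$. By Galvin's construction \cite{Ga} there is a coloring $d$ of $[\omega_1]^2$, definable over $(L_{\omega_1}[B],\in,B)$, with the following property.
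\begin{quote}
For every color $\epsilon$ and every uncountable family of pairwise disjoint nonempty finite subsets of $\omega_1$, there are members $a<b$ of the family such that $d$ is constantly $\epsilon$ on $a\times b$.
\end{quote}
We recall the construction. Use the canonical wellorder to list in type $\omega_1$ all pairs $(\mathcal A,\epsilon)$, where $\mathcal A$ is a countably infinite disjoint family. At stage $\beta$, consider each earlier pair with $\bigcup\mathcal A\subseteq\beta$ and each finite $b\subseteq\beta$ such that infinitely many $a\in\mathcal A$ lie below $b$ and have color $\epsilon$ on $a\times b$. Give color $\epsilon$ to $a\times\{\beta\}$ for infinitely many of these $a$. There are only countably many requirements, so they can be met with disjoint sets.

For $\xi<\omega_2$ let $X_\xi$ be the $\xi$-th subset of $\omega_1$ in $L[B]$. Put $\chi_\xi(\alpha,E)=1$ if $X_\xi\cap\alpha\in E$, and $\chi_\xi(\alpha,E)=0$ otherwise. This is Hausdorff's independent family: any finitely many of the $\chi_\xi$ take prescribed values at some color. Call a set \emph{$(\xi,e)$-homogeneous} if $\chi_\xi\circ d$ is constantly $e$ on its pairs. In no $\omega_1$-preserving extension is $\omega_1$ both a countable union of $(\xi,0)$-homogeneous sets and a countable union of $(\xi,1)$-homogeneous sets, since two points would share a piece in both partitions.

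Let $R_{\xi,e}$ be the poset of finite partial functions from $\omega_1$ to $\omega$ with $(\xi,e)$-homogeneous fibers. For a partial function $g:\omega_2\to2$, let $R_g$ be the finite support product of the posets $R_{\xi,g(\xi)}$. If $g$ is finite, then $R_g$ is ccc in $K$. To see this, form a $\Delta$-system of conditions which agree on the root, and apply the property of $d$ with a color at which the $\chi_\xi$ take the values $g(\xi)$.

Call a poset $Q$ \emph{$\sigma$-safe} if $Q\times R_g$ is ccc for every finite partial function $g:[\sigma,\omega_2)\to2$. We define a finite support iteration $\langle\QQ_\alpha:\alpha\leq\omega_2\rangle$ and a continuous increasing sequence of ordinals $\sigma_\alpha<\omega_2$ for $\alpha<\omega_2$, with $\sigma_0=0$. We maintain that $\QQ_\alpha$ is $\sigma_\alpha$-safe and decides $f\res\sigma_\alpha$. A bookkeeping function presents at stage $\alpha$ a real $x$ and a poset $Q$ on $\omega_1$, so that every such pair is presented unboundedly often. Stage $\alpha$ has two steps.
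\begin{enumerate}
\item If $Q$ is $\sigma_\alpha$-safe in the current model, force with $Q$, and let $g$ and $s$ be trivial. Otherwise there is a finite $g:[\sigma_\alpha,\omega_2)\to2$ such that $Q\times R_g$ is not ccc. As $R_g$ is ccc, some $s\in R_g$ forces that $Q$ is not ccc. Fix such $g$ and $s$.
\item By the ccc, choose $\sigma_{\alpha+1}$ in $K$ so large that there is room for the following. Define $f$ on $I=[\sigma_\alpha,\sigma_{\alpha+1})$ so that it extends $g$ and so that, for some $\xi\in I$, we have $f(\xi+k)=x(k)$ for all $k<\omega$. Force with $R_{f\res I}$ below $s$.
\end{enumerate}
A finite support product is ccc if all its finite subproducts are. So $\QQ_{\alpha+1}$ is $\sigma_{\alpha+1}$-safe. At a limit $\alpha$, and for $g$ above $\sigma_\alpha$, the poset $\QQ_\alpha\times R_g$ is a finite support limit of ccc posets. So safety is maintained.

Let $V^*$ be the final model. It satisfies $2^{\aleph_0}=\aleph_2$. Suppose that $Q$ is a poset on $\omega_1$ which is ccc in $V^*$. Whenever $Q$ was presented, the first alternative of step (1) applied, since the second one destroys the ccc of $Q$. So we forced with $Q$ unboundedly often, and $\MA$ holds.

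Each $\QQ_\alpha$ with $\alpha<\omega_2$ has a dense subset of size $\aleph_1$. So $V^*$ is tame by Proposition \ref{prop:ccc}. For every real $a$, the model $K[a]$ has $\aleph_1$ reals. Hence $\MA$ and Proposition \ref{prop:level} give clause (a) of $(*)_n$, and clause (b) for $k=n+2$.

\subsection{Proof of the remaining clauses}

Work in $V^*$. Let $s_\alpha$ be the set of codes of the finite initial segments of the $\alpha$-th real of $L[B]$. For a real $r$ define reals $r_\alpha$, for $\alpha<\omega_1$, by
\[
r_\alpha(k)=1\iff r\cap s_{\omega\cdot\alpha+k}\text{ is infinite}.
\]
By $\MA$ and almost disjoint coding, every $\omega_1$-sequence of reals has the form $\langle r_\alpha:\alpha<\omega_1\rangle$. By Lemma \ref{lem:define}, the relation ``$v=\langle r_\alpha:\alpha<\beta\rangle$'' is $\Sigma_{n+1}$ over $\HC$.

\begin{lemma}\label{lem:translate}
A relation on the reals which is $\Sigma_1$ over $H(\omega_2)$ in the parameters $B$ and $\omega_1$ is $\Sigma^1_{n+3}$.
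\end{lemma}

\begin{proof}
Let $\phi$ be $\Sigma_1$. Then $\phi(x,B,\omega_1)$ holds if and only if there is a commuting system $\langle M_\alpha,\delta_\alpha,\pi_{\alpha'\alpha}:\alpha'<\alpha<\omega_1\rangle$ with the following properties.
\begin{itemize}
\item $M_\alpha$ is countable and transitive, $\alpha\leq\delta_\alpha$, and $M_\alpha\models\phi(x,B\cap\delta_\alpha,\delta_\alpha)$.
\item $\pi_{\alpha'\alpha}:M_{\alpha'}\to M_\alpha$ is elementary, is the identity on $\delta_{\alpha'}$, and sends $\delta_{\alpha'}$ to $\delta_\alpha$ and $B\cap\delta_{\alpha'}$ to $B\cap\delta_\alpha$.
\end{itemize}
For one direction, collapse a chain of countable elementary submodels. For the other, take the direct limit, which is wellfounded because the system has length $\omega_1$.

Such a system is an $\omega_1$-sequence of elements of $\HC$, so it is coded by one real $r$. That $r$ codes such a system is a $\Delta_1$ requirement on all countable initial segments of $\langle r_\alpha:\alpha<\omega_1\rangle$ and of $B$. This is $\Pi_{n+1}$ over $\HC$, that is, $\Pi^1_{n+2}$.
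\end{proof}

We have $f(\xi)=e$ if and only if $\omega_1$ is a countable union of $(\xi,e)$-homogeneous sets. So the set of proper initial segments of $f$ is $\Sigma_1$ over $H(\omega_2)$ in $B$ and $\omega_1$. For a real $x$ let $o(x)$ be the least $\xi$ with $f(\xi+k)=x(k)$ for all $k$. Put $x\prec y$ if $o(x)<o(y)$. This is a wellorder of the reals whose proper initial segments have size at most $\aleph_1$.

By Lemma \ref{lem:translate}, both $x\prec y$ and
\[
\operatorname{IS}(r,y):\qquad\{r_\alpha:\alpha<\omega_1\}=\{w:w\preceq y\}
\]
are $\Sigma^1_{n+3}$. As $\prec$ is a linear order, it is $\Delta^1_{n+3}$. This is clause (c).

Finally let $k\geq n+3$. We follow Addison \cite{Ad}. It suffices to uniformize a $\Pi^1_{k-1}$ relation $\forall v\,\chi(x,y,v)$, where $\chi$ is $\Sigma^1_{k-2}$. The real $y$ is the $\prec$-least element of the section at $x$ if and only if it belongs to this section and
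\[
\exists r\,\exists r'\,\bigl[\operatorname{IS}(r,y)\wedge\forall\alpha<\omega_1\,\bigl(r_\alpha=y\vee\neg\chi(x,r_\alpha,r'_\alpha)\bigr)\bigr].
\]
The second conjunct is $\Pi^1_{k-1}$, because $r_\alpha$ and $r'_\alpha$ have $\Sigma^1_{n+2}$ definitions. So the whole condition is $\Sigma^1_k$. This completes the proof of Theorem \ref{thm:A}.\qed

\section{Forcing from an inaccessible}\label{sec:inacc}

Now let $\kappa$ be the least inaccessible of $L$. Proposition \ref{prop:ccc} is no longer available. We use Suslin ccc forcing instead, and we let layer $n+1$ code the generic.

We need the following standard fact of Judah and Shelah \cite{JuS}. Let $N\subseteq N'$ be transitive models of $\ZFC$. Suppose that a sequence of reals is generic over $N'$ for a finite support iteration of Suslin ccc forcings whose sequence of definitions lies in $N$. Then it is generic over $N$ for the iteration as computed in $N$.

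Force over $W[G]$ with the finite support iteration of length $\kappa$ which alternates the amoeba forcings for measure and for category. Code the sequence of generic reals by $H\subseteq\kappa$, so that $H\cap\lambda$ codes the first $\lambda$ of them for each cardinal $\lambda$ of $L$. Put $P_{n+1}=H$ in Definition \ref{def:B}, and let
\[
V^*=L[B_1,\dots,B_{n+1}].
\]
This is an intermediate model of a set-generic extension of $L$, and hence a set-generic extension of $L$. It satisfies $\omega_1=\kappa$ and $\CH$. Each of its reals belongs to $L[B\cap\lambda,B_{n+1}\cap\lambda]$ for all large limit cardinals $\lambda<\kappa$ of $L$.

The model $V^*$ is tame. Given $j\leq n$ and $\lambda$, let $N\subseteq W[G\cap\lambda]$ be the small extension of $N_{j,\lambda}$ from Lemma \ref{lem:small}. By the fact above, $N[H\cap\lambda]$ is a small extension of $N$. It contains $B\cap\lambda$ and $B_{n+1}\cap\lambda$.

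For a real $a\in V^*$ we have $K[a]\subseteq W[G][H\cap\lambda]$ for some $\lambda<\kappa$. The later amoeba reals belong to $V^*$. They yield a null set and a meager set which cover, respectively, all null and all meager Borel sets coded in $K[a]$. So Proposition \ref{prop:level} gives clause (a) of $(*)_n$, and clause (b) for $k=n+2$.

Lemma \ref{lem:define} extends to $j=n+1$. Tameness entered its proof only in the case of an inactive column $c$. If $c$ is inactive and in layer $n+1$, then every real of $V^*$ belongs to some $W^{-c}[G\cap\lambda][H\cap\lambda]$. So it is small over $W^{-c}$, which contains $m_c$, and the same proof applies.

Thus the initial segments of $B_1,\dots,B_{n+1}$ are $\Sigma_{n+2}$ over $\HC$. Consider the canonical wellorder of the reals of $L[B_1,\dots,B_{n+1}]$. It has type $\omega_1$, and the relation ``$r$ enumerates the reals up to $y$'' is $\Sigma^1_{n+3}$. So the wellorder is $\Delta^1_{n+3}$. The argument at the end of Section \ref{sec:MA}, with countable sequences in place of $\omega_1$-sequences, gives $\Sigma^1_k$-uniformization for all $k\geq n+3$. This completes the proof of Theorem \ref{thm:B}.\qed

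\section{Open Questions}

As in \cite{HM}, our uniformization starts at level $n+2$. The results of \cite{Woodin,HaS} suggest that the levels below are more expensive.

\begin{question}
Let $n\geq2$. What is the consistency strength of $(*)_n$ together with $\Sigma^1_k$-uniformization for $3\leq k\leq n+1$?
\end{question}

In the model of Theorem \ref{thm:A}, the reals of $K$ form a $\Sigma^1_{n+2}$ set of size $\aleph_1$, which therefore has no perfect subset.

\begin{question}
What is the consistency strength of $(*)_n$ together with the perfect set property for all $\bS^1_{n+2}$ sets?
\end{question}

Proposition \ref{prop:ccc} places no limit on the length of the final iteration, but our definition of the wellorder uses $2^{\aleph_0}=\aleph_2$.

\begin{question}
Is $\MA+2^{\aleph_0}>\aleph_2+(*)_n$ consistent relative to a weakly compact cardinal?
\end{question}

\begin{thebibliography}{99}
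\bibitem{Ad} J. W. Addison, Some consequences of the axiom of constructibility, \emph{Fund. Math.} 46 (1959), 337--357.
\bibitem{BJW} A. Beller, R. B. Jensen and P. Welch, \emph{Coding the Universe}, Cambridge University Press, 1982.
\bibitem{Da} R. David, A very absolute $\Pi^1_2$ real singleton, \emph{Ann. Math. Logic} 23 (1982), 101--120.
\bibitem{Fr} S. D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.
\bibitem{FS} S. D. Friedman and R. Schindler, Universally Baire sets and definable well-orderings of the reals, \emph{J. Symbolic Logic} 68 (2003), 1065--1081.
\bibitem{FSch} S. D. Friedman and D. Schrittesser, Projective measure without projective Baire, \emph{Mem. Amer. Math. Soc.} 267 (2020).
\bibitem{Ga} F. Galvin, Chain conditions and products, \emph{Fund. Math.} 108 (1980), 33--48.
\bibitem{Ha} L. Harrington, Long projective wellorderings, \emph{Ann. Math. Logic} 12 (1977), 1--24.
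\bibitem{HS} L. Harrington and S. Shelah, Some exact equiconsistency results in set theory, \emph{Notre Dame J. Formal Logic} 26 (1985), 178--188.
\bibitem{HaS} K. Hauser and R. Schindler, Projective uniformization revisited, \emph{Ann. Pure Appl. Logic} 103 (2000), 109--153.
\bibitem{HPi} S. Hoffelner, On a local variant of the 12th Delfino problem---the $\Pi$-side, arXiv:2606.13210, version of November 2026.
\bibitem{Hsep} S. Hoffelner, Global $\Sigma$-separation and fixed-level $\Pi$-uniformization in forcing extensions of $L$, arXiv:2611.37334.
\bibitem{HM} S. Hoffelner and S. M\"uller, On a local variant of the 12th Delfino problem---the $\Sigma$-side, arXiv:2606.13199.
\bibitem{JS} R. B. Jensen and R. M. Solovay, Some applications of almost disjoint sets, in \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 84--104.
\bibitem{JuS} H. Judah (J. Ihoda) and S. Shelah, Souslin forcing, \emph{J. Symbolic Logic} 53 (1988), 1188--1207.
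\bibitem{Sh} S. Shelah, Can you take Solovay's inaccessible away?, \emph{Israel J. Math.} 48 (1984), 1--47.
\bibitem{So} R. M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, \emph{Ann. of Math.} 92 (1970), 1--56.
\bibitem{Woodin} W. H. Woodin, On the consistency strength of projective uniformization, in \emph{Proceedings of the Herbrand Symposium}, North-Holland, 1982, 365--384.
\end{thebibliography}

\end{document}
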